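\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}

\title{Tardos's exchange problem for hypergraphs with edges of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a countable $4$-uniform hypergraph in which every matching can be improved by deleting at most one edge and inserting two. We also construct one in which every edge-cover can be improved by deleting two edges and inserting at most one. This answers two questions of Hollom and Randall Shaw, which are the bounded versions of a problem of Tardos. More generally, for every $k\geq 4$ there are $k$-uniform examples with $k-2$ in place of two, and for matchings $k-2$ cannot be raised to $k$. For $3$-uniform hypergraphs we show that exchanges of bounded size can be unavoidable.
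\end{abstract}

\section{Notation}

The set of nonnegative integers is $\omega$. We write $X+x$ and $X-x$ for adding and deleting a single element.

The edges of a hypergraph $H=(V,E)$ are nonempty finite subsets of $V$, and the \emph{rank} of $H$ is the supremum of their sizes. A \emph{matching} is a set $M$ of pairwise disjoint edges, and $V(M)$ is its union. A \emph{cover} is a set of edges whose union is $V$. Whenever we speak about covers, the hypergraph has no isolated vertices. The words maximal and minimal refer to inclusion. A matching $M$ is \emph{strongly maximal} if $|M'\setminus M|\leq|M\setminus M'|$ for every matching $M'$. A cover $C$ is \emph{strongly minimal} if $|C\setminus C'|\leq|C'\setminus C|$ for every cover $C'$.

An \emph{$r$-split} of a matching $M$ consists of an edge $e\in M$ and distinct edges $f_1,\dots,f_r\notin M$ such that $M-e+f_1+\dots+f_r$ is a matching. An \emph{$r$-merge} of a cover $C$ consists of distinct edges $e_1,\dots,e_r\in C$ and an edge $f\notin C$ such that $C-e_1-\dots-e_r+f$ is a cover.

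Our hypergraphs are built from rooted forests. To keep the two structures apart, the vertices of a forest are called \emph{nodes} and its edges \emph{links}.

\section{Introduction}

We show that an infinite hypergraph of finite rank need not have a matching or a cover that is optimal even with respect to the smallest possible exchanges.

For graphs the situation is as good as one could wish.

\begin{thm}[Aharoni \cite{Ah88}]
Every graph has a strongly maximal matching.
\end{thm}

Aharoni \cite[Problem 5.5]{Ah91} asked whether this extends to all hypergraphs with finite edges. Ahlswede and Khachatrian \cite{AK} showed that it does not, and van der Zypen \cite{vdZ} refuted the corresponding conjecture for covers. Both examples have infinite rank, and two weaker statements were considered. One was the conjecture that strongly maximal matchings and strongly minimal covers exist when the rank is finite \cite[Conjecture 1.4]{ABGS}. The other was a problem of Tardos \cite[Problem 10.4]{AB}: is there always a matching that cannot be improved by exchanging one edge for two? Each of these was recently disproved.

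\begin{thm}[Hollom and Randall Shaw \cite{HRS}]\label{thm:HRS}
\leavevmode
\begin{enumerate}
\item There is a $3$-uniform hypergraph with no strongly maximal matching, and there is one with no strongly minimal cover.
\item There is a hypergraph with finite edges in which every matching can be improved by exchanging one edge for two.
\end{enumerate}
\end{thm}

The first part uses exchanges of unbounded size, and the second uses edges of unbounded size. Hollom and Randall Shaw asked what happens when both restrictions are imposed together.

\begin{que}[\cite{HRS}, concluding remarks]\label{que}
Does every hypergraph of finite rank have a matching $M$ such that no matching $M'$ satisfies $|M\setminus M'|=1$ and $|M'\setminus M|=2$?
\end{que}

Here the empty matching is of course meant to be excluded. They left the corresponding question for covers open as well. The case $r=2$, $k=4$ of the following theorem answers both questions in the negative.

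\begin{thm}\label{thm:main}
Let $r\geq2$ and $k\geq r+2$.
\begin{enumerate}
\item There is a countable $k$-uniform hypergraph in which for every matching $M$ there is a matching $M'$ with $|M\setminus M'|\leq1$ and $|M'\setminus M|=r$.
\item There is a countable $k$-uniform hypergraph without isolated vertices in which for every cover $C$ there is a cover $C'$ with $|C'\setminus C|\leq1$ and $|C\setminus C'|=r$.
\end{enumerate}
\end{thm}

If $M\neq\varnothing$, then we can arrange $|M\setminus M'|=1$ by discarding an edge if necessary. Likewise we can arrange $|C'\setminus C|=1$ unless $C$ is the whole edge set.

The first part of Theorem \ref{thm:main} is false for $r\geq k$ (Proposition \ref{prop:upper}), so only the value $r=k-1$ is left undecided. In particular, we do not settle Question \ref{que} for rank $3$. For this rank we obtain the following strengthening of the first part of Theorem \ref{thm:HRS}.

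\begin{thm}\label{thm:three}
There is a countable $3$-uniform hypergraph in which for every matching $N$ there is a matching $N'$ with
\[ |N\setminus N'|\leq 12\quad\text{and}\quad|N\setminus N'|<|N'\setminus N|. \]
There is also one without isolated vertices in which for every cover $N$ there is a cover $N'$ with
\[ |N'\setminus N|\leq 12\quad\text{and}\quad|N'\setminus N|<|N\setminus N'|. \]
\end{thm}

The contradiction behind our examples has the shape of Yablo's paradox \cite{Ya}, in which each member of an infinite sequence of statements asserts that all later ones are false. To imitate it, one part of the hypergraph has to influence arbitrarily many others, although an exchange involves only boundedly many vertices. We achieve this with finite trees of increasing height. In an optimal solution, a selected node of high level forces selected nodes on all lower levels of its tree, and each of these passes on only a bounded amount of information.

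It is enough to find hypergraphs of rank $r+2$ in which every maximal matching has an $r$-split, or every minimal cover has an $r$-merge. Indeed, take $r$ disjoint copies of such a hypergraph. If a matching has no $r$-split in any copy, then it is maximal in none of them, and we can add one edge in each copy. If a cover has no $r$-merge in any copy, then we can delete one edge in each copy.

Uniformity is then obtained by padding, much as in \cite{HRS}. For matchings, fill up every edge to size $k$ with new vertices of its own. For covers, add an edge $Z+z$ consisting of new vertices, where $|Z|=k-1$, and fill up every old edge with elements of $Z$. The new edge belongs to every cover because of $z$, so the covers of the two hypergraphs correspond to each other. Thus Theorem \ref{thm:main} follows from the next statement.

\section{Main result}

\begin{thm}\label{thm:core}
For every $r\geq2$ there is a countable hypergraph $H$ of rank $r+2$ in which every maximal matching has an $r$-split. There is also a countable hypergraph $K$ of rank $r+2$ without isolated vertices in which every minimal cover has an $r$-merge.
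\end{thm}

\begin{proof}
We define finite rooted trees $T_0,T_1,\dots$ with two kinds of nodes, \textbf{main nodes} and \textbf{guards}. Every node has a \textbf{level}.

The tree $T_0$ is a single main node of level $0$. For $h\geq1$, the root of $T_h$ is a main node of level $h$. It has $r+1$ children, which are guards of level $h$. One of these guards is \textbf{special} and the other $r$ are \textbf{ordinary}. Each of the $r+1$ guards has $r$ children, and these children are the roots of pairwise disjoint copies of $T_{h-1}$.

Let $F$ be the disjoint union of $T_1,T_2,\dots$. Every link of $F$ joins a main node to a guard. The neighbours of a guard of level $h$ are main nodes of levels $h$ and $h-1$. The leaves of $F$ are the main nodes of level $0$.

\begin{obs}\label{obs}
Let $S$ be a set of nodes such that every main node of positive level in $S$ has a grandchild in $S$. Then one of the following holds.
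\begin{enumerate}
\item[(U)] For every $j\in\omega$, the set $S$ contains infinitely many main nodes of level $j$.
\item[(B)] There is an $m\geq1$ such that $S$ contains no main node of level at least $m$.
\end{enumerate}
Indeed, if (B) fails, then for each $j$ there are main nodes of level at least $j$ in $S$ in infinitely many of the finite trees $T_n$. In each of these trees we can descend within $S$ to level $j$.
\end{obs}

We turn to the definition of $H$. Its vertices are
\begin{itemize}
\item the links of $F$,
\item a \textbf{port} $p(g)$ for every special guard $g$,
\item $r$ \textbf{clients} for every leaf of $F$.
\end{itemize}
The level of a port is the level of its guard. Enumerate all the clients, without repetition, as $c_1,c_2,\dots$. The edges of $H$ are of two kinds.
\begin{enumerate}
\item For every node $x$ there is an edge $e(x)$. It consists of the links at $x$, together with $p(x)$ if $x$ is a special guard, and together with the clients of $x$ if $x$ is a leaf.
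\item For every $j\geq1$ and every set $P$ of $r$ ports of level $j$, the set $P+c_j$ is an edge. We call it an \textbf{option} of level $j$.
\end{enumerate}

The rank of $H$ is $r+2$. For distinct nodes $x$ and $y$, the edges $e(x)$ and $e(y)$ meet exactly when $x$ and $y$ are adjacent. An option contains no link, so it can meet $e(x)$ only if $x$ is a special guard or a leaf. Every option that contains a port of level $j$ also contains $c_j$.

\begin{lem}\label{lem:matching}
Every maximal matching of $H$ has an $r$-split.
\end{lem}

\begin{proof}
Suppose that $M$ is a maximal matching without an $r$-split, and let
\[ S:=\{x: e(x)\in M\}. \]
No two nodes of $S$ are adjacent.

Let $x\in S$ be a main node of positive level, and let $g_1,\dots,g_r$ be its ordinary children. The edges $e(g_i)$ are pairwise disjoint and consist of links only. If no grandchild of $x$ were in $S$, then they would meet no edge of $M$ other than $e(x)$, and we would have an $r$-split. Hence Observation \ref{obs} applies to $S$.

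Assume first that (U) holds. Pick a leaf $\ell\in S$, and let $c_{j_1},\dots,c_{j_r}$ be its clients. For each $i$ choose $r$ main nodes of level $j_i$ in $S$, and let $P_i$ consist of the ports of their special children. These children are not in $S$. No option of level $j_i$ is in $M$ either, because such an option meets $e(\ell)$ in $c_{j_i}$. Therefore $P_i\cap V(M)=\varnothing$. The options $P_i+c_{j_i}$ have distinct levels, so they are pairwise disjoint. They meet no edge of $M$ other than $e(\ell)$, which gives an $r$-split.

Assume now that (B) holds with $m$. We claim that $M$ contains no option of level greater than $m$. Suppose that
\[ f=\{p(g_1),\dots,p(g_r),c_j\}\in M,\qquad j>m. \]
The neighbours of $g_i$ are main nodes of levels $j$ and $j-1$, so none of them is in $S$. The port $p(g_i)$ belongs to $f$, and hence to no other edge of $M$. Thus the pairwise disjoint edges $e(g_1),\dots,e(g_r)$ meet no edge of $M$ other than $f$. This is an $r$-split, and the claim follows.

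Choose $n\geq m$ so large that none of $c_1,\dots,c_m$ belongs to a leaf of $T_n$. By the claim, no option in $M$ contains a client of a leaf of $T_n$. Suppose that $S$ contains a guard of $T_n$, and let $g$ be one of least level. Its children $y_1,\dots,y_r$ are main nodes, and their children, if any, are guards of smaller level and so lie outside $S$. Moreover, no $e(y_i)$ meets an option in $M$. So the pairwise disjoint edges $e(y_1),\dots,e(y_r)$ meet no edge of $M$ other than $e(g)$, and we have an $r$-split again.

Consequently no guard of $T_n$ is in $S$. If $x$ is the root of $T_n$, then $e(x)$ meets no edge of $M-e(x)$, and the maximality of $M$ yields $x\in S$. But $x$ is a main node of level $n\geq m$, contrary to (B).
\end{proof}

For covers we need one more layer of nodes. Obtain $F^+$ from $F$ by giving $r$ children to every leaf, and call the new nodes ordinary guards of level $0$. We write $T_n^+$ for the component of $F^+$ that contains $T_n$. Observation \ref{obs} remains valid for $F^+$.

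The vertices of $K$ are the links of $F^+$ and $r$ clients for every guard of level $0$. Again enumerate all the clients as $c_1,c_2,\dots$. The hypergraph $K$ has one edge $e(x)$ for every node $x$ of $F^+$, and no other edges. The edge $e(x)$ consists of
\begin{itemize}
\item the links at $x$,
\item the clients of $x$, if $x$ is a guard of level $0$,
\item the client $c_j$, if $x$ is a special guard of level $j$.
\end{itemize}
Then $K$ has rank $r+2$ and no isolated vertices. A link $xy$ lies in $e(x)$ and $e(y)$, and in no other edge.

\begin{lem}\label{lem:cover}
Every minimal cover of $K$ has an $r$-merge.
\end{lem}

\begin{proof}
Suppose that $C$ is a minimal cover without an $r$-merge. This time let
\[ S:=\{x: e(x)\notin C\}. \]
Since every link is covered, no two nodes of $S$ are adjacent.

Let $x\in S$ be a main node of positive level, with ordinary children $g_1,\dots,g_r$. The edges $e(g_i)$ are in $C$ and consist of links only. If no grandchild of $x$ were in $S$, then we could replace these $r$ edges by $e(x)$. Indeed, the links $xg_i$ would be covered by $e(x)$, and the other links at $g_i$ by the edges of the children of $g_i$. Hence Observation \ref{obs} applies to $S$.

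Assume that (U) holds. For every $j\geq1$ there is a main node of level $j$ in $S$. Its special child $g$ is not in $S$, so $c_j\in e(g)\in C$. Thus every client is covered by the edge of a special guard. Pick a main node $\ell\in S$ of level $0$. The edges of its $r$ children are in $C$, and they consist of clients and of links at $\ell$. Replacing them by $e(\ell)$ is an $r$-merge.

Assume that (B) holds with $m$. Choose $n\geq m$ so large that none of $c_1,\dots,c_m$ is a client of a guard of level $0$ in $T_n^+$. Suppose that $S$ contains a guard of $T_n^+$, and let $g$ be one of least level.

If $g$ has level $0$, let $c_{j_1},\dots,c_{j_r}$ be its clients, so that $j_i>m$ for each $i$. As $e(g)\notin C$, there is a special guard $g_i$ of level $j_i$ with $e(g_i)\in C$. The guards $g_i$ are distinct. Their neighbours are main nodes of level at least $m$, so the edges of these neighbours are in $C$ and cover all links at the $g_i$. The only other vertex of $e(g_i)$ is $c_{j_i}$, which lies in $e(g)$. Hence replacing $e(g_1),\dots,e(g_r)$ by $e(g)$ is an $r$-merge.

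If $g$ has positive level, let $y_1,\dots,y_r$ be its children. The edges $e(y_i)$ are in $C$ and consist of links only. The children of the $y_i$ are guards of smaller level, so their edges are in $C$ too. Hence replacing $e(y_1),\dots,e(y_r)$ by $e(g)$ is an $r$-merge.

Consequently the edges of all guards of $T_n^+$ are in $C$. They cover $e(x)$, where $x$ is the root of $T_n^+$, and the minimality of $C$ yields $x\in S$. Since $x$ has level $n\geq m$, this contradicts (B).
\end{proof}

Lemmas \ref{lem:matching} and \ref{lem:cover} together prove Theorem \ref{thm:core}.
\end{proof}

To pass to rank $3$ we use a variant of the gadget of Hollom and Randall Shaw \cite{HRS}.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Given a $4$-uniform hypergraph $G$, define $G^*$ as follows. Partition every edge $e$ of $G$ into two pairs $e^1$ and $e^2$, and take two new vertices $v_e^1$ and $v_e^2$. Replace $e$ by its \emph{gadget}, which consists of the two \emph{halves} $e^1+v_e^1$ and $e^2+v_e^2$ and of the \emph{bridge} $\{v_e^1,v_e^2\}$. The hypergraph $G^*$ has rank $3$, and it can be made $3$-uniform by the padding described in the Introduction.

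Let $G$ be given by the first part of Theorem \ref{thm:main} with $r=2$ and $k=4$, and let $N$ be a matching of $G^*$. From each gadget, $N$ contains either the two halves or at most one edge. The edges of $G$ with both halves in $N$ form a matching $M$. Take a matching $M'$ with $M'\setminus M=\{f,f'\}$ and $|M\setminus M'|\leq1$. We obtain $N'$ from $N$ by three changes.
\begin{enumerate}
\item In the gadgets of $f$ and $f'$, use exactly the two halves.
\item In the gadget of the edge in $M\setminus M'$, if there is one, use only the bridge.
\item If $e\notin M\cup M'$ and $N$ contains a half of $e$ that meets $f\cup f'$, replace this half by the bridge of $e$.
\end{enumerate}
Since $M'$ is a matching, so is $N'$. The first change gains at least two edges, the second loses at most one, and the third does not affect the number of edges. The third change concerns at most $|f\cup f'|=8$ gadgets. Therefore $|N\setminus N'|<|N'\setminus N|$ and $|N\setminus N'|\leq2+2+8$.

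Now let $G$ be given by the second part of Theorem \ref{thm:main} with $r=2$ and $k=4$, and let $N$ be a cover of $G^*$. Since the vertices $v_e^i$ are covered, $N$ contains at least one edge of every gadget, and at least two if it contains a half. The edges of $G$ with a half in $N$ form a cover $C$. Take a cover $C'$ with $C\setminus C'=\{e,e'\}$ and $|C'\setminus C|\leq1$. Choose a set $D\subseteq C'$ of at most $8$ edges whose union contains $e\cup e'$. We obtain $N'$ from $N$ by using only the bridge in the gadgets of $e$ and $e'$, and exactly the two halves in the gadgets of the edges in $D$. Then $N'$ is a cover.

The number of edges used drops by at least one in each of the gadgets of $e$ and $e'$. It does not grow in the gadget of an edge in $D\cap C$. It grows by one in the gadget of an edge in $D\setminus C$, and there is at most one such edge. Hence $|N'\setminus N|<|N\setminus N'|$. The set $N'\setminus N$ consists of at most two bridges, at most one half of each edge in $D\cap C$, and the two halves of at most one further edge. Thus $|N'\setminus N|\leq12$.
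\end{proof}

Finally we bound the possible values of $r$. Suppose that $M$ is a maximal matching in a hypergraph of rank at most $k$, and that $M'$ is a matching with $|M\setminus M'|\leq1$. Every edge of $M'\setminus M$ meets the deleted edge, so $|M'\setminus M|\leq k$, and equality means that we have a $k$-split. Such splits can be eliminated in one round, in the manner of a phase of the Hopcroft--Karp algorithm \cite{HK}.

\begin{prop}\label{prop:upper}
For $k\geq2$, every hypergraph of rank at most $k$ has a maximal matching without a $k$-split.
\end{prop}

\begin{proof}
In a $k$-split $(e;f_1,\dots,f_k)$ of a maximal matching, each of the disjoint edges $f_i$ meets $e$. Hence $|e|=k$, each $f_i$ has exactly one vertex in $e$, and the \emph{support} $f_1\cup\dots\cup f_k$ of the split contains $e$.

Fix a maximal matching $M_0$. By Zorn's Lemma there is a maximal family of $k$-splits of $M_0$ with pairwise disjoint supports. Performing all of them, we get a matching $M$ with $V(M)\supseteq V(M_0)$. In particular, $M$ is maximal.

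Suppose that $(e;f_1,\dots,f_k)$ is a $k$-split of $M$. If $e\in M_0$, then this is also a $k$-split of $M_0$, and its support avoids the supports in our family. This contradicts the choice of the family. If $e\notin M_0$, then $e$ has exactly one vertex in $V(M_0)$. The edge $f_i$ that passes through another vertex of $e$ is then disjoint from $V(M_0)$, which contradicts the maximality of $M_0$.
\end{proof}

\section{Open problems}

We do not know whether the first part of Theorem \ref{thm:main} holds for $r=k-1$. The smallest case asks whether every $3$-uniform hypergraph has a maximal matching without a $2$-split. Our construction depends on the fact that splitting the edge of a main node can uncover two vertices, namely the link to its parent and the link to its special child. A $(k-1)$-split of a maximal matching in a $k$-uniform hypergraph uncovers at most one vertex, and for this reason we expect that such splits can always be avoided. The same borderline case is open for covers. We have made no attempt to optimize the constant $12$ in Theorem \ref{thm:three}.

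\end{document}
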